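\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=20mm,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A universal middle levels theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for every $\beta>0$ and all large~$n$, paths and cycles in the $n$-dimensional hypercube can move up and down through the levels between $\beta n$ and $(1-\beta)n$ in any prescribed pattern, provided that no level is requested more often than it has vertices. The one exception is a 4-cycle on two levels.
\end{abstract}

\maketitle

Let $Q_n$ denote the \emph{hypercube} on the bitstrings of length~$n$, in which moving along an edge flips one bit.
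The vertices with exactly $k$ many 1s have \emph{weight}~$k$, and they form the \emph{level}~$V_k$, of size $N_k:=\binom nk$.
Reading off the weights along a path or cycle gives its \emph{weight sequence}.
Consecutive entries of this sequence differ by~1, and $k$ occurs at most $N_k$ times.
We show that away from the outermost levels these trivial conditions are sufficient.

\begin{theorem}
\label{thm:main}
For every $\beta>0$ and all sufficiently large~$n$ the following holds.
Let $w=(w_1,\ldots,w_M)$ be a sequence of integers from $[\beta n,(1-\beta)n]$ in which consecutive entries differ by~$1$ and every~$k$ occurs at most $\binom nk$ times.
Then $w$ is the weight sequence of a path in~$Q_n$.
If moreover $M\geq 4$ and $|w_M-w_1|=1$, then $w$ is the weight sequence of a cycle in~$Q_n$, unless $M=4$ and $w$ takes only two values.
\end{theorem}

For odd~$n$, the longest sequence alternating between $(n-1)/2$ and $(n+1)/2$ gives the \emph{middle levels theorem}, conjectured in~\cite{Hav,BW} and proved by M\"utze~\cite{M16}, with shorter proofs in~\cite{GMN,M24}.
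Other special sequences are realized by monotone Gray codes~\cite{SW}, by Hamilton cycles made of symmetric chains~\cite{ST}, and by longest cycles through consecutive levels~\cite{MS,GM,GMM}.
In these results the sequence is dictated by the construction.
Theorem~\ref{thm:main} lets us prescribe it, and already for Hamilton cycles through the middle four levels there are doubly exponentially many choices.
The recent general criteria for Hamiltonicity of regular expanders~\cite{BJ,Muy} do not offer such control.
Unlike the explicit constructions, our proof needs $n$ to be large, and it excludes the outermost levels, which contain an exponentially small fraction of all vertices.
We conjecture that both restrictions can be removed.

\vspace{2mm}
\textit{Proof.}
We view $w$ as an abstract path or cycle~$\Gamma$ with weighted vertices, to be embedded into~$Q_n$.
Gluing cycles as in~\cite{M24} rearranges the weight sequence, so we proceed differently.
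We cut $\Gamma$ into tiles of bounded length, joined by short links.
We reserve a small set~$R$ for the links and build an absorber that takes up whatever remains of~$R$.
We then embed the tiles by perfect matchings, ignoring their order, and link them in the correct order by a random process.

Put $K:=1000$, $s:=100$, $\ell:=n^5$ and $\eta:=n^{-10}$, and choose constants
\[\beta\gg 1/S\gg\varepsilon\gg\varepsilon'\gg\rho\gg\rho'\gg\delta\gg 1/L\gg\gamma\gg 1/n,\]
each small enough in terms of the previous ones.
Constants hidden in $O$, $\Omega$ and $\Theta$ depend only on $\beta$ and~$S$.
With a subscript $\varepsilon$ or~$\rho$ they may depend on everything up to that constant, and with a subscript~$*$ on everything but~$n$.
All vertices that we consider have $\Theta(n)$ many 0s and 1s, so $N_k=2^{\Omega(n)}$ and $N_{k+1}=\Theta(N_k)$.
For $X\subseteq V_k$ we write $d(X):=|X|/N_k$.
An event is \emph{unlikely} if its probability is at most~$2^{-5n}$.
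In each experiment we exclude at most $4^n$ unlikely events, often tacitly.
Besides Chernoff's bound we use three standard tools.
\begin{itemize}
\item[(T1)] \cite{Jan} Let $Y_i\in[0,a_i]$ be functions of independent variables, each sharing variables with fewer than $\Delta$ others. Then $\sum Y_i$ deviates from its mean by at least~$\lambda$ with probability at most $2\exp(-2\lambda^2/(\Delta\sum a_i^2))$.
\item[(T2)] \cite{EL} Events of probability at most $\exp(-n^{1/4})$ that are determined by independent variables, each sharing variables with polynomially many others, can be avoided simultaneously.
\item[(T3)] \cite{F73,F75} Let $Y_1,Y_2,\ldots\in[0,a]$ be revealed one by one up to a stopping time. Let $Y$ be their sum, and let the \emph{expected sum}~$\bar Y$ be the sum of their conditional expectations given the past. Then
\[\Pr(\bar Y\leq\mu,\,Y\geq\lambda)\leq(e\mu/\lambda)^{\lambda/a},\qquad \Pr(\bar Y\geq4\mu,\,Y\leq\mu)\leq e^{-\mu/a},\]
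and $\Pr(\bar Y\leq\mu,\,|Y-\bar Y|\geq\lambda)\leq 2\exp(-\lambda^2/(4a\mu))$ for $\lambda\leq\mu$.
Note that the first event is unlikely if $\lambda/a\geq cn$ and $\mu/\lambda$ is small in terms of~$c$.
\end{itemize}

A \emph{figure} consists of a root~$x$, a set~$J$ of coordinates, and a list of vertices that depend on $t$ random coordinates.
The random coordinates are distinct and outside of~$J$, each is required to be a 0 or required to be a 1 of~$x$, and subject to this they are uniform.
Each vertex of the figure arises from~$x$ by flipping a prescribed subset of~$J$ and a prescribed \emph{nonempty} subset of the random coordinates, with different prescriptions for different vertices.
An outcome is called a \emph{placement}.
Unless stated otherwise, $|J|$ and $t$ are bounded by a large constant depending on~$S$.
A figure with one vertex that uses all $t$ random coordinates is a \emph{sphere of radius~$t$}, and we identify it with the $\Theta(n^t)$ possible positions of this vertex.
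A set is \emph{$\alpha$-sparse} if every vertex has at most $\alpha n$ neighbors in it.
\begin{itemize}
\item[(F1)] A random placement meets an $\alpha$-sparse set with probability~$O(\alpha)$. Indeed, given all but one of its random coordinates, a vertex of the figure is uniform among $\Omega(n)$ neighbors of some vertex.
\item[(F2)] Move $O(1)$ times to a random vertex of a sphere with $J=\emptyset$ around the current vertex, where one of the radii is at least~200. Every outcome has probability $O(n^{-200})$. By symmetry, the result is a mixture of uniform distributions on spheres, and those of radius less than~100 have total weight $O(n^{-100})$.
\end{itemize}

Two vertices are \emph{twins} if they have the same weight and distance~2.
Twins have one common neighbor in each adjacent level.
For $f:V_k\to\mathbb{R}$ let $\|\nabla f\|:=\E|f(x)-f(x')|$ for uniformly random twins $x,x'$.
A random shortest sequence of twins between two random vertices of~$V_k$ has at most $n$ steps, and given its length every step is a uniform pair of twins.
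Hence
\begin{equation}
\label{eq:poinc}
\E|f-\E f|\leq n\|\nabla f\|\quad\text{and}\quad\Var f\leq n^2\,\E(f(x)-f(x'))^2.
\end{equation}
Let $T_rf(x)$ be the average of~$f$ over the vertices of~$V_k$ in distance~$2r$ from~$x$.
The operator~$T_r$ is symmetric and commutes with permutations of the coordinates.
We call $g:V_k\to\mathbb{R}$ \emph{$(\alpha,r)$-balanced} if $|\Cov(g,T_rf)|\leq\alpha\|\nabla f\|$ for all~$f$.
There are two ways to verify this, where $\pi$ ranges over all transpositions of coordinates.
\begin{itemize}
\item[(B1)] If $T_rg$ is within $\alpha/n$ of a constant, then $g$ is $(\alpha,r)$-balanced, by~\eqref{eq:poinc}.
\item[(B2)] If $g=\sum_\pi(\psi_\pi-\psi_\pi\circ\pi)$ with $0\leq T_r\psi_\pi\leq\alpha/n^2$, then $g$ is $(\alpha,r)$-balanced, as $\Cov(g,T_rf)=\sum_\pi\E\big(T_r\psi_\pi\cdot(f-f\circ\pi)\big)$.
\end{itemize}
Consider one vertex of a figure~$F$, with position $v(P)$ in the placement~$P$ and with distribution~$p_F$.
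Given~$P$, draw an independent placement~$P'$ and a random shortest sequence of twins from $v(P)$ to~$v(P')$.
Let $\psi^P_\pi(v)$ be the probability that this sequence steps from $v$ to~$\pi v$.
These numbers sum to~$O(1)$, and
\begin{equation}
\label{eq:flow}
\1_{v(P)}=p_F+\sum\nolimits_\pi(\psi^P_\pi-\psi^P_\pi\circ\pi).
\end{equation}

We begin by disposing of the case $M\leq n^{34}$.
A path can be extended to a cycle of length between~6 and~$3n^{34}$, so let $\Gamma$ be a cycle of length $2m\leq 3n^{34}$, with minimum weight~$k$ and maximum weight~$k+h$.
We fix $k-b$ many 1s, for some~$b\geq0$, and a cyclic word $c_1\cdots c_m$ whose letters are taken from the other coordinates.
Starting at a minimum, after $i$ down-steps and $j$ up-steps we visit the vertex whose remaining 1s are $c_{i+1},\ldots,c_{j+b}$.
We need that each of these intervals has distinct letters, and that no two have the same set of letters.
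If $m\leq h+\beta n/2$, we take $m$ distinct letters, with $b=0$ if the minimum is attained once and $b=1$ otherwise.
Then all intervals have length at most~$m$, and the lengths $0$ and~$m$ occur at most once each, except in the excluded case $m=2$, $h=1$.

If $m>h+\beta n/2$, we take $b=100$ and distinct letters $c_1,\ldots,c_{101}$.
Each further letter is chosen at random among the at least $\beta n/2$ coordinates that differ from these and from the preceding $h+2b$ letters.
If an interval contains some of $c_1,\ldots,c_{101}$, then these determine one of its ends, so the interval is determined by its set of letters.
Consider two other intervals of equal length, shifted by~$j\geq1$.
If $j\leq b$, the last letter of the later one does not occur in the earlier one.
If $j>b$, the last $b$ letters of the later one make the two sets equal with probability~$O(n^{-100})$.
A union bound over $O(n^{68})$ pairs settles this case.
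From now on we assume $M>n^{34}$.

\medskip
Our \textbf{first step} cuts $\Gamma$ into pieces.
We choose disjoint subpaths called \emph{stations}, such that consecutive stations are joined by subpaths with at least~$K$ and fewer than $2K$ edges, called \emph{links}.
A station is either a single vertex, called a \emph{dot}, or it has between $K$ and~$L$ vertices and is called a \emph{tile}.
If $\Gamma$ is a path, its ends are dots.
The \emph{type} of a station or link is its weight sequence.
Some stations are \emph{spare}.
On each side of a spare station lies a \emph{bridge}, a run of between $\ell$ and $O_*(\ell)$ links with only dots in between.
The runs of stations and links that remain between the bridges are called \emph{windows}.
We claim that the following can be achieved.
\begin{itemize}
\item[(G1)] The number~$b_k$ of vertices of weight~$k$ outside of tiles is at most $\delta N_k/2$.
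\item[(G2)] Every tile type~$\tau$ that occurs has $n_\tau\geq\gamma N_k$ tiles, where $k$ is its first entry, and $\Omega_*(n^{-30}N_k)$ of them are spare.
\item[(G3)] Every window has at most $n^{32}$ stations. The bridges, including their end vertices, contain $O_*(n^{-25}N_k)$ vertices of weight~$k$.
\end{itemize}
Mark every vertex independently with probability~$L^{-1/2}$, except for the first $K$ vertices of a path.
Whenever two consecutive marks have distance between $2K$ and~$L$, let a tile run from the first mark to the vertex $K$ steps before the second.
A vertex that is not within distance~$L$ of an end of~$\Gamma$ lies outside of the tiles with probability $O(L^{-1/2})$, so by~(T1) there are at most $\delta N_k/4$ vertices of weight~$k$ outside.
Discard all tiles whose type occurs fewer than $2\gamma N_k$ times, which costs at most $\delta N_k/8$ vertices in each level, and cut the gaps into links and dots.
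Now select every station independently with probability~$n^{-30}$.
A selected station is spare if no other selected station and no end of~$\Gamma$ lies within $3\ell$ stations of it.
The stretch between a spare station and the $\ell$th station on either side is cut anew into links and dots, and becomes a bridge.
A run of $n^{32}$ stations has no spare one with probability $\exp(-\Omega(n^2))$, and the counts in (G1)--(G3) follow from~(T1).

Each end of a tile is adjacent to a vertex outside of the tiles, so there are $O(\delta N_k)$ tile ends of weight~$k$.
We call level~$k$ \emph{crowded} if $k$ occurs at least $N_k/2$ times in~$w$.
For each crowded level we can thus fix a sequence~$\sigma_k$ with eight entries, the second of which is~$k$, that occurs at least $2^{-9}N_k$ times in the interior of tiles.

\medskip
Our \textbf{second step} builds the absorber.
A \emph{strand} is a request for a path with two given end vertices and a given weight sequence, which is a segment of some~$\sigma_k$.
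This $k$ and the position of the segment form the \emph{kind} of the strand.
Thus the ends of a strand are fixed, while its route is decided only at the very end.

\begin{lemma}
\label{lem:absorb}
There are disjoint sets $Z,R_0,R_1,\ldots,R_5$, called \emph{colors}, a set $A\supseteq R:=R_0\cup\cdots\cup R_5$ disjoint from~$Z$, and a family of strands with distinct ends in $A\setminus R$, with the following properties.
\begin{itemize}
\item[(A1)] Give $Z$ the probability~$\varepsilon$, $R_0$ the probability~$\delta$, and the other colors the probability~$\rho$. In every figure, the fraction of placements with prescribed colors is within $n^{-1/3}$ of the product of their probabilities. In every sphere of radius~$t$, the density of a color is within $n^{-t/3}$ of its probability.
\item[(A2)] The set $A$ is $\varepsilon'$-sparse and has density $O(\rho)$ in every level. The indicator functions of~$A$, and of the first or last vertices of the strands of any one kind, are $(O(\rho),S)$-balanced on every level.
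\item[(A3)] If $k$ is crowded, the strands have $|A\cap V_k|-b_k$ vertices of weight~$k$ in total. Let $U\subseteq R$ be such that on every crowded level $|U\cap V_k|=b_k$ and $\1_U$ is $(\rho,s)$-balanced. Then the strands can be routed as disjoint paths in $A\setminus U$.
\end{itemize}
\end{lemma}

\begin{proof}
We use three gadgets.
A coordinate is \emph{fresh} if it has not been used so far, and it is always taken to be a 0 or a~1 as the weights require.

Let $u,u'$ be twins, and let $(k_1,\ldots,k_5)$ be a sequence with steps $\pm1$ such that $k_2$ is their weight.
Flip one fresh coordinate in $u$ and~$u'$ to obtain $x_4$ and~$x_1$.
In these two, flip a fresh~0 and a fresh~1 to obtain $x_3$ and~$x_2$, respectively.
Then $x_i$ and $x_{i+1}$ are twins of weight~$k_3$, with indices modulo~4.
For $i\leq3$ let $y_i$ be their common neighbor of weight~$k_2$, and obtain $a_i$ of weight~$k_1$ from~$y_i$ by flipping a fresh coordinate.
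Let $a_4$ be the common neighbor of $u$ and~$u'$ of weight~$k_1$.
Flip one more fresh coordinate in all~$x_i$ to obtain $x_i'$ of weight~$k_4$, and let $z_i$ be the common neighbor of $x_i'$ and $x_{i+1}'$ of weight~$k_5$.
The four strands from $a_i$ to~$z_i$ can be routed as
\[(a_i,y_i,x_i,x_i',z_i)\ \text{ with } y_4:=u,\qquad\text{or as}\qquad(a_i,y_i,x_{i+1},x_{i+1}',z_i)\ \text{ with } y_4:=u'.\]
The two routings cover the same vertices, except that one covers~$u$ and the other~$u'$.
We call this a \emph{switch}.

A \emph{wire} between distinct vertices $u,v$ of the same weight is a sequence of twins from $u$ to~$v$, with a switch on every consecutive pair.
The sequence first performs $S$ exchanges of a fresh~0 with a fresh~1, then changes the coordinates in which $u$ and~$v$ differ, and then undoes the $S$ exchanges.
The switches can cover all vertices of the sequence except for any chosen one.

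A \emph{selector} has up to three \emph{terminals}~$t_i$ in a crowded level~$k$.
Let $\sigma_k=(k_1,\ldots,k_8)$.
Flip $2S$ or $2S+1$ fresh coordinates of~$t_1$ to obtain a vertex of weight~$k_1$.
From there we start a strand with weights $(k_1,\ldots,k_6)$ that has one route for each terminal, the routes being internally disjoint.
If the first and last step go in opposite directions, each route flips its own fresh coordinate in these two steps.
If they go in the same direction and the other three do not, each route flips its own coordinate in steps 1 and~4, and another one in steps 2 and~5.
Otherwise at least three steps go in the direction of the first and last, and the routes use the same fresh coordinates in these steps, in cyclically shifted orders.
All remaining steps flip common fresh coordinates.
We join $t_i$ by a wire to the second vertex of route~$i$, and for $j=3,4,5$ we join the $j$th vertices of consecutive routes by wires.
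The wires attached to $j$th vertices use switches with weights $(k_{j-1},\ldots,k_{j+3})$.
All vertices described are distinct.
If route~$i$ is taken, the switches can be set so that the strands of the selector cover all of its non-terminal vertices and~$t_i$, and no other terminal.
Choosing the fresh coordinates at random turns the non-terminal vertices into a figure rooted at~$t_1$, where $J$ consists of the coordinates in which the terminals differ.
Each vertex of this figure either arises from a terminal by flipping only random coordinates, or involves at least $2S$ random coordinates.

We connect selectors by \emph{superconcentrators}~\cite{Pip}.
For every~$r$ there is an acyclic digraph with $r$ sources called inputs, $r$ sinks called outputs, and $O(r)$ nodes and arcs, in which any set of inputs is joined to any equally large set of outputs by vertex-disjoint paths.
Replacing stars by binary trees, we may assume that all in- and out-degrees are at most~2.

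Now color all vertices independently with the probabilities from~(A1), leaving the rest uncolored, and do the following in each crowded level~$V_k$.
Every vertex becomes a hub with probability~$n^{-s}$, and every vertex picks a random hub in distance~$2s$.
The vertices that pick the same hub form a \emph{cluster}.
Let $D$ be the number of vertices of~$V_k$ in distance~$2s$ from a given one.
Select every pair $(u,z)$ in distance~$2s$ with $u\in R$ with probability~$2/D$, and every ordered pair of twins with probability $4\rho/(k(n-k))$.
A selected pair that meets two clusters yields a \emph{pipe} between them.
By Chernoff's bound, each of the following fails with probability at most~$\exp(-n^3)$: a given vertex finds a hub; the cluster~$c$ of a given hub has $(1+o(1))n^s$ vertices, at least half of them uncolored and between $\rho|c|$ and $6\rho|c|$ of them in~$R$; and it has $O(\rho n^s)$ pipes.
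To keep the experiment well-defined, failing vertices and clusters are omitted.

Every pipe gets two nodes, one in each of its clusters.
Every cluster~$c$ gets a superconcentrator whose inputs are, in random order, the vertices of $R\cap c$ and both nodes of each pipe at~$c$.
The pipe nodes in~$c$ and the non-input nodes are put on distinct random uncolored vertices of~$c$.
For every non-input node we create a selector whose terminals are this node and its in-neighbors, using a random order of~$J$ to lay out the wires.
Round the numbers $b_k|c|/N_k$ to integers~$b_c$ with sum~$b_k$, and \emph{release} the first
\[r_c:=|R\cap c|-b_c+(\text{number of pipes at }c)\]
outputs of~$c$.

The figures of the selectors of one level have $O(1)$ different shapes.
Fix a shape and one of its vertices, and for every $z$ and~$\pi$ consider the quantities
\begin{equation}
\label{eq:stats}
\sum\nolimits_F T_Sp_F(z),\qquad\sum\nolimits_F\E_P\,T_S\psi^P_\pi(z),\qquad\sum\nolimits_Fp_F(z),\qquad T_S\1_B(z).
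\end{equation}
Here $F$ ranges over the selectors of this shape, and the third quantity is considered only if the vertex involves at least $2S$ random coordinates.
The set~$B$ consists of the unreleased nodes outside of~$R$, with either all $b_c$ rounded down or all rounded up.
Each quantity is a sum of contributions of single vertices~$v$, where a selector is counted at its root.
There is an absolute constant~$C$ such that the contribution of~$v$ shares random variables with fewer than $n^C$ others, and such that there are $O(n^C)$ possible selectors rooted at~$v$.
Summing over all possible selectors bounds the contribution of~$v$ by a number $a_v=O(n^{C-2S})$, and $\sum_va_v=O(n^C)$ by symmetry.
As $S$ is large, (T1) shows that each quantity is within $n^{-4}$ of its mean, except with probability~$\exp(-n^3)$.
The experiment is invariant under permutations of the coordinates and creates $O(\rho N_k)$ selectors.
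Hence the first and last mean do not depend on~$z$, and the third is~$O(\rho)$.
The second is $O(\rho/n^2)$, as every orbit of pairs $(z,\pi)$ has size $\Omega(n^2N_k)$.

All failures listed so far depend only on colors within bounded distance.
By Markov's inequality, (T1) and~(T2), we can fix a coloring that satisfies~(A1) and given which every such failure has probability at most~$\exp(-n^2)$.
Any $r$ given vertices outside of~$R$ all become nodes with probability~$O(\rho)^r$.
So except for unlikely events, $R$ and the nodes form an $\alpha$-sparse set, where $\rho\ll\alpha\ll\varepsilon'$.
Next, let $f$ be the indicator function of a union of clusters of~$V_k$, and let $q\geq1$ be the number of clusters on the side that has fewer.
By~\eqref{eq:poinc} we have $N_k\|\nabla f\|=\Omega(qn^{s-1})$.
Karger~\cite{Kar} proved that if the edges of a multigraph on $r$ vertices are kept independently, and all cuts have expected size at least a large constant times $\log r$, then with probability $1-O(1/r)$ all cuts have at least half their expected size.
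So we may assume that for all~$f$, the number of pipes between the two sides is at least
\begin{equation}
\label{eq:cut}
\sum\nolimits_{u\in R\cap V_k}|f(u)-T_sf(u)|+2\rho N_k\|\nabla f\|.
\end{equation}
We fix an outcome with all of these properties.

We place the selectors one by one, each uniformly among the placements that avoid $Z$, $R$, the nodes and the earlier selectors.
As long as the earlier selectors form an $(\varepsilon'/2)$-sparse set, (F1) shows that at least half of all placements are available, so probabilities increase by a factor of at most~2.
Uniform placements cover a given vertex $O(\alpha)$ times in expectation.
This follows from the third quantity in~\eqref{eq:stats}, and for the other vertices of the figures from~(F1), as every terminal belongs to $O(1)$ selectors.
By~(T3) it is therefore unlikely that a given vertex ever gets $\varepsilon'n/2$ neighbors in selectors.
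Similarly, (T3) gives $\sum T_S\psi^P_\pi=O(\rho/n^2)$ for the chosen placements~$P$.
Let $A$ consist of~$R$, the unreleased nodes and the placements.
Then (A2) follows from \eqref{eq:flow}, \eqref{eq:stats}, (B1) and~(B2), where we note that the set of unreleased nodes outside of~$R$ lies between the two sets~$B$, whose densities differ by~$O(n^{-s})$.

The selectors of level~$k$ cover one terminal for each non-input node, and $\sum_cr_c$ is $|R\cap V_k|-b_k$ plus the number of pipe nodes.
This gives the count in~(A3).
Now let $U$ be as in~(A3), and let $f$ and $q$ be as before.
The sum of $|U\cap c|-b_c$ over the clusters on which $f=1$ is within~$q$ of
\[N_k\Cov(\1_U,f)=\sum\nolimits_{u\in U\cap V_k}\big(f(u)-T_sf(u)\big)+N_k\Cov(\1_U,T_sf),\]
so its absolute value is at most~\eqref{eq:cut}.
By the max-flow min-cut theorem there is an integral flow along the pipes, with capacities~1, that has excess $|U\cap c|-b_c$ at each cluster~$c$.
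A pipe that carries flow gives both of its nodes to the receiving cluster, and any other pipe gives one to each side.
Together with $(R\cap c)\setminus U$, every cluster~$c$ now owns exactly $r_c$ inputs.
Join them to the released outputs by disjoint paths.
The selector of a non-input node covers the predecessor of this node if it lies on one of the paths, and the node itself otherwise.
This covers every vertex of $(A\setminus U)\cap V_k$ that is a node exactly once, and no other node.
\end{proof}

Our \textbf{third step} embeds the tiles.
As the hypercube is a poor expander, nearly equal degrees do not guarantee a perfect matching, and this is the reason for keeping track of balance.

\begin{lemma}
\label{lem:hall}
Let $X\subseteq V_k$ and $Y\subseteq V_{k+1}$ with $|X|=|Y|=\Omega_*(N_k)$, and let $\omega:=\1_X/d(X)+\1_Y/d(Y)$.
Suppose that $\omega$ is $(\varepsilon,S)$-balanced on both levels, and that for every figure in these two levels the product of~$\omega$ over its vertices has mean $1\pm\varepsilon$.
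Then there is a perfect matching between $X$ and~$Y$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of a subset of~$X$ together with its neighbors in~$Y$.
Let $(x,y)$ be a uniformly random edge from $V_k$ to~$V_{k+1}$, and put
\[\Phi:=\E\,\omega(x)\omega(y)\big(f(y)-f(x)\big)=\E\,\omega(x)\omega(y)|f(y)-f(x)|.\]
For a function $g$ on the two levels define
\[\Lambda(g):=\E\,\omega(y)g(y)-\E\,\omega(x)g(x)-\E\,\omega(x)\omega(y)\big(g(y)-g(x)\big).\]
Hall's condition says that $\Phi+\Lambda(f)\geq0$, so it suffices to show that $\Lambda(f)=O(\varepsilon\Phi)$.

Let $(u,v)$ be a random pair of vertices from the two levels, in distance~$O(S)$, whose distribution is invariant under permutations of the coordinates.
We claim that $\E\,\omega(u)\omega(v)|f(u)-f(v)|=O(\Phi)$.
For $u\neq v$, take a random shortest path from $u$ to~$v$ within the two levels, flip a random fresh~0 and~1 in all of its vertices, and join its ends to $u$ and~$v$ by two steps each, staying within the two levels.
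Given $u$ and~$v$, the inner vertices of the resulting path form a figure, so we may insert the product of their $\omega$-values at the cost of a factor~2.
Now apply the triangle inequality along the path.
Given any one edge, all other vertices of the path form a figure, so every edge contributes at most~$2\Phi$.
This proves the claim.

Let $h(v)$ be the $\omega$-weighted average of~$f$ over the neighbors of~$v$ in the other level, and let $H:=T_Sh$ on both levels.
The claim implies $\E|h(u)-h(v)|=O(\Phi)$ and $\E\,\omega(u)|f(u)-h(v)|=O(\Phi)$ for all such pairs.
In particular, $\|\nabla h\|=O(\Phi)$ and $\E\,\omega|f-H|=O(\Phi)$ on both levels.
As $\omega$ has mean $1\pm\varepsilon$ on the neighbors of any vertex, we obtain $\Lambda(f-H)=O(\varepsilon\Phi)$.
Furthermore,
\[\Lambda(H)=\E(\omega(y)-1)H(y)-\E(\omega(x)-1)H(x)-\E\big(\omega(x)\omega(y)-1\big)\big(H(y)-H(x)\big).\]
The first two terms are $O(\varepsilon\Phi)$ because $\omega$ is balanced.
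For the third, let $(x',y')$ arise from $(x,y)$ by flipping $S$ random common 0s and $S$ random common 1s.
Then $H(y)-H(x)$ is the conditional mean of $h(y')-h(x')$, up to an error of mean absolute value~$O(\Phi/n)$, which contributes $O_*(\Phi/n)$.
Given $(x',y')$, the pair $(x,y)$ is a figure, so $\omega(x)\omega(y)-1$ has conditional mean at most~$\varepsilon$ in absolute value.
Thus the third term is $O(\varepsilon\Phi)$ as well.
\end{proof}

For every tile type~$\tau$ we construct $n_\tau$ \emph{copies} in~$Q_n$.
They consist of vertices outside of~$A$ and of entire strands, every strand is used exactly once, and they become disjoint paths of type~$\tau$ once the strands are routed.
The $j$th vertices of these copies will form the \emph{layer}~$(\tau,j)$.
The first and last layer of~$\tau$ are \emph{outer}, and the others are \emph{inner}.

Every strand independently picks a random one of the occurrences of its sequence~$\sigma_k$ in the interior of tiles.
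This assigns its vertices to consecutive inner layers.
It joins a given layer $(\tau,j)$ with probability $O(n_\tau/N_k)$, so the strands contribute $O(\rho n_\tau)$ vertices to this layer in expectation.
Every vertex of $V_k\setminus A$ independently picks a layer of weight~$k$, or none.
A vertex of~$Z$ picks each outer layer $(\tau,j)$ with probability $n_\tau/|Z\cap V_k|$, and these probabilities sum to~$O(\delta/\varepsilon)$.
All remaining vertices pick according to a common distribution, chosen so that every inner layer has expected size~$n_\tau$, counting strands.
There are enough vertices for this, by the count in~(A3) if $k$ is crowded, and trivially otherwise.

For consecutive layers, let $X$ consist of the vertices that picked the first one and the last vertices of strands ending in it.
Let $Y$ consist of the vertices that picked the second one and the first vertices of strands starting in it.
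By (T1) and~(T2) there is an outcome in which, for every figure, the fraction of placements whose vertices lie in prescribed such sets or colors is within $n^{-1/3}$ of its mean, and in which all possible choices have density within $n^{-t/3}$ of its mean in every sphere of radius~$t$.

We also need the layers to have size exactly~$n_\tau$.
Let $C$ be much larger than the sizes of all figures used elsewhere.
We include spheres of radius~$6C$ above, so that by averaging all sizes are within $O_*(n^{-2C}N_k)$ of their means.
On crowded levels, we moreover reduce the expected number of vertices that pick no layer by $n^{-C}N_k$, or to zero if it is smaller, in favor of the inner layers.
Then every class that turns out too large has $\Omega_*(N_k)$ vertices outside of~$A$, and all errors are $O_*(n^{-C}N_k)$.
We can thus correct the sizes by reassigning vertices that are chosen greedily in mutual distance more than~$C/2$.
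Each figure used elsewhere is affected by at most one of them, which is negligible.

Now $|X|=|Y|$, and we check the hypotheses of Lemma~\ref{lem:hall}.
Let $g$ be the probability that a vertex joins $X$ or~$Y$, scaled to have mean~1 on its level.
For an outer layer, $g$ is a multiple of~$\1_Z$.
For an inner layer, $g$ is a constant $1+O(\rho)$ on~$Z$ and another such constant outside of $A\cup Z$.
On~$A$ it is a combination, with coefficients~$O(1)$, of $O(1)$ of the indicator functions of strand ends from~(A2).
So $g$ is $(O(\rho),S)$-balanced by (A1) and~(A2), and then so is~$\omega$ by~(B1).
By (A1), (A2) and~(F1), the product of~$\omega$ over a figure has mean $1+O_\varepsilon(\varepsilon')$.
Hence there are perfect matchings between all pairs $X,Y$, and together with the strands they form the required copies.

We record what we know about the set~$X$ of first or last vertices of the copies of one type.
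It was sampled uniformly from~$Z$, so it is \emph{typical} in the following sense.
It has density $(1\pm n^{-20})d(X)$ in all spheres in its level of radius between 100 and~$10K$.
Moreover, if we prescribe colors from $R_1,\ldots,R_4$ for all but one vertex of a figure, then the remaining vertex, if in the level of~$X$, lies in~$X$ with conditional probability $(1+o(1))d(X)$.
By~(A1), the sets $R_0\cap V_k$ and $R_5\cap V_k$ are also typical.
The ends of all copies together with~$R_0$ form an $O(\delta)$-sparse set.

\medskip
Our \textbf{fourth step} embeds the windows.
A link with $t$ edges is always embedded as a path that flips $t$ distinct coordinates, and we call the uniform distribution on all such paths of a given type \emph{ideal}.
Suppose that it leads from $x$ to~$y$, flipping the sequence~$I$ of coordinates in its first half of $\lfloor t/2\rfloor$ steps and the sequence~$I'$ in its second half.
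Its \emph{pivot} is the vertex~$z$ obtained from $x$ by flipping~$I'$, or equivalently from $y$ by flipping~$I$.
Given~$z$, we call every possible~$I'$ a \emph{left port} with \emph{tip}~$x$, and every possible~$I$ a \emph{right port} with tip~$y$.
Any two disjoint opposite ports form a link.
They are \emph{compatible}, with respect to a color~$R_i$ with $1\leq i\leq4$, if all inner vertices of this link lie in~$R_i$.
The point of this definition is that given $z$ and one or two ports on the same side, the tip of a random opposite port and the inner vertices of the resulting links form a figure.
Let $U\subseteq R$ be a set of used vertices.
We call a subset~$X$ of a level \emph{good} if the following holds for all link types, pivots and colors that apply.
\begin{itemize}
\item[(L1)] $X$ has density $(1\pm\eta)d(X)>0$ in all spheres in its level of radius between 100 and~$10K$.
\item[(L2)] Among the ports compatible with one or two given opposite ports, a fraction $(1\pm\varepsilon)d(X)$ has its tip in~$X$.
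\item[(L3)] For every port, at most a fraction~$\rho'$ of the opposite ports with tip in~$X$ form a link with it that has an inner vertex in~$U$.
\end{itemize}

\begin{lemma}
\label{lem:link}
Fix a link type and a color~$R_i$, $1\leq i\leq 4$, and let $X$ and~$Y$ be good sets in the levels of its ends.
There is a random link from $x\in X$ to $y\in Y$, with inner vertices in $R_i\setminus U$, such that
\begin{itemize}
\item[(i)] $x$ is uniform in~$X$ and $y$ is uniform in~$Y$;
\item[(ii)] its distribution is at most $O_\rho(1/(d(X)d(Y)))$ times the ideal one;
\item[(iii)] given either end, the distribution of the half at this end is at most $O_\rho(1)$ times the ideal one;
\item[(iv)] $\Var\E(f(y)\mid x)\leq(1-\Omega(n^{-3}))\Var f(y)$ for all $f:Y\to\mathbb{R}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $x\in X$ uniformly, and then one of its possible pivots~$z$ uniformly.
By~(L1), each of the $N$ pivots has probability $(1\pm\eta)/N$.
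We make this exactly uniform by spreading the excess of every pivot evenly over all pivots, along random shortest sequences of twins.
Each pair of twins $z,z'$ carries a mass of $O(\eta/(nN))$.
By~(L1), a fraction $\Theta(1/n)$ of the vertices $x\in X$ that are possible for~$z$ are also possible for~$z'$, and we shift this mass from $(x,z)$ to $(x,z')$, evenly for those~$x$.
A pair $(x,z)$ is involved for $O(n)$ twins~$z'$, so its probability changes by a factor $1+O(\eta n)$, and $x$ remains uniform.
We do the same for~$Y$.
Ordering the coordinates at random, we obtain for every pivot~$z$ nearly uniform distributions on its $p$ left ports with tip in~$X$ and its $q$ right ports with tip in~$Y$.

Join two of these ports if they are compatible and their link has no inner vertex in~$U$, and put $\theta:=\rho^{t-1}$.
By (A1) and (L1)--(L3), every port is joined to a fraction $(1\pm2\varepsilon)\theta$ of the other side, and any two ports on one side have a fraction of at least $\theta^2/2$ as common neighbors.
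Let every right port spread its probability evenly over its edges.
Then each edge gets $(1+O(\varepsilon))/(\theta pq)$, and each left port has an excess of~$O(\varepsilon/p)$, positive or negative.
Every left port sends a $1/p$ fraction of its excess to every other one, evenly through their common neighbors.
This changes each edge by $O(\varepsilon/(\theta pq))$ and makes both marginals exact.
Choosing $z$ uniformly and then an edge gives (i) and~(ii).
Summing (ii) over the other half and using~(L1) gives~(iii).

For~(iv), note that $\Var f(y)-\Var\E(f(y)\mid x)=\E\Var(f(y)\mid x)\geq\E\Var(f(y)\mid z,I')$.
Given~$z$, draw~$I'$ and then two right ports independently.
By the bound on common neighbors, their joint distribution is $\Omega(1)$ times the product distribution or more, so the last quantity is $\Omega(\E\Var(f(y)\mid z))$.
Let $h(z):=\E(f(y)\mid z)$.
For twins $z,z'$ the conditional distributions of~$y$ overlap in a mass of~$\Omega(1/n)$, so $(h(z)-h(z'))^2=O(n)(\Var(f(y)\mid z)+\Var(f(y)\mid z'))$.
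By~\eqref{eq:poinc} we get $\Var f(y)=\Var h+\E\Var(f(y)\mid z)=O(n^3)\,\E\Var(f(y)\mid z)$.
\end{proof}

The \emph{supply} for a tile type consists of its copies, and the supply for dots of weight~$k$ is $R_0\cap V_k$.
Split each supply at random into \emph{batches} of size between $m$ and~$2m$, where $m:=\lceil n^{-40}N_k\rceil$ and $k$ is the first entry of the type.
By typicality and Chernoff's bound, the first vertices and the last vertices of every batch satisfy (L1) and~(L2) with errors $\eta/10$ and~$\varepsilon/10$.
Initially one batch of each type is \emph{active}.
A station ceases to be active when it is used, and whenever fewer than $m$ active stations of a type remain, another batch is activated.
This starts a new \emph{phase} for that type.
By (G1) and~(G2), the windows never exhaust a supply.

We embed one window in each round, and let $U$ be the set of vertices used so far for dots and inner vertices of links.
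We stop if the first or last vertices of the active stations of some type do not form a good set.
Otherwise, choose the first station of the window uniformly among the active ones of its type.
Then choose the links one after the other by Lemma~\ref{lem:link}, conditioned on their first vertex, with colors alternating between $R_1$ and~$R_2$.
Each link determines the next station.
By~(i), every station of this Markov chain is uniform among the active ones, and the reversed chain has the same form.

We call the outcome \emph{spaced} if its stations are distinct and any two non-consecutive links have distance more than~100.
A spaced outcome embeds the window, as consecutive links have different colors.
By~(ii), given the chain up to some station, the next station and each vertex of the link after it take any given value with probability $O_*(n^{80-K})$.
The same holds backwards.
Hence, even given any one station, the outcome is spaced with probability at least $1-n^{-100}$.
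We condition on being spaced.
Then each station is still uniform up to a factor $1\pm2n^{-100}$, and (iii) remains valid.

To analyze the process, we regard the halves of links as placements of figures rooted at the ends of stations, counting the middle vertex of a link with its first half.
Let $\mathcal F$ contain such a figure for every station in the supplies, each of its two sides, and each possible weight sequence.
Each $F\in\mathcal F$ is used at most once.
Let $\varphi\geq0$ be a function on placements, and let $\bar\varphi(F)$ be its mean for~$F$.
\begin{itemize}
\item[($*$)] Suppose that $\sum_{F}\bar\varphi(F)\leq\mu$, and that in each round the values of~$\bar\varphi$ sum to at most $\mu n^{-3/2}$ and those of~$\varphi$ to at most~$a$. Then except for an unlikely event, the total of~$\varphi$ from any given moment on reaches~$\lambda$ with probability at most $O_\rho(\mu/\lambda)^{\lambda/a}$.
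\end{itemize}
Indeed, the total of $\bar\varphi$ is at most~$\mu$, so by~(T3) its expected sum is unlikely to exceed~$4\mu$.
By~(iii), the expected sum of~$\varphi$ is then~$O_\rho(\mu)$, and (T3) applies again.

We use this to control~(L3).
Fix a port with tip~$x$ and a set~$Y$ that satisfies~(L1).
Let $\varphi(v)$ be the fraction of opposite ports with tip in~$Y$ whose link has $v$ as an inner vertex, and extend $\varphi$ additively to placements.
Then $\sum_v\varphi(v)=O(1)$ and $\varphi(x)=0$.
If $v$ has distance~$j$ from~$x$, then $\min\{j,40\}$ coordinates of the opposite port have only $O(1)$ possible values, so by~(L1)
\begin{equation}
\label{eq:probe}
\varphi(v)=O(n^{-\min\{j,40\}}).
\end{equation}
We ignore the figures rooted at~$x$, which contribute~$O(1/n)$.
For all others \eqref{eq:probe} gives $\bar\varphi(F)=O(n^{-2})$, and $\bar\varphi(F)=O(n^{-40})$ if the root has distance at least~40 from~$x$, because each step towards~$x$ has probability~$O(1/n)$.
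At most two links of a spaced window come within distance~40 of~$x$.
So in each round $\varphi$ sums to~$O(1/n)$ and $\bar\varphi$ to~$O(n^{-2})$.
The roots form an $O(\delta)$-sparse set, so $\sum_F\bar\varphi(F)=O(\delta)$ by~(F1).
As $\delta\ll\rho'$, it follows from~($*$) that the vertices used from any given moment on block at most a fraction $\rho'/20$ of these ports.
We apply this to all batches from the beginning, and to the active stations from the start of each phase.

It remains to consider the effect of removing active stations during a phase.
Each count of vertices or ports in (L1)--(L3), with $U$ frozen at the start of the phase, is a sum of bounded nonnegative values over the active stations.
Let $\kappa$ be the intended average value, where for~(L3) we take the one for all ports, blocked or not.
Then $\kappa m=\Omega_*(n^{60})$.
If a round removes $r$ stations of total value~$W$, then the average changes by $(r\cdot\text{average}-W)/m'$, where $m'$ is the new number of active stations.
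Here $W/m'=O(n^{32}/m)$, and $W$ has conditional mean $(1\pm2n^{-100})r\cdot\text{average}$.
The expected sum of $W/m'$ over a phase is~$O(\kappa)$.
By~(T3), it is unlikely that the average moves by more than $n^{-12}\kappa$.

Each of (L1)--(L3) bounds an error term.
We have shown that a new batch has at most $1/10$ of the permitted error.
As at least a quarter of the active stations survive a phase, their error grows by at most $1/4$ of the permitted amount during the phase.
A new batch makes up at least half of the active stations, so by induction every phase starts with at most $3/4$ of the permitted error.
Hence the process does not stop before all windows are embedded.

We claim that $\1_U$ is now $(O_\rho(\delta),s)$-balanced on every level~$V_k$.
Consider the used halves with a fixed weight sequence, and one of their vertices, of weight~$k$, and apply~\eqref{eq:flow}.
Each term of $\sum T_sp_F(z)$ is $O(n^{-200})$, and by (L1) and~(F2) it has conditional mean $(1\pm2\eta)/N_k$.
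The number of terms is determined by~$\Gamma$, so by~(T3) this sum is within $n^{-4}$ of a constant, and (B1) applies.
The same argument handles the dots.
Next let $\varphi(P):=T_s\psi^P_\pi(z)=O(n^{-200})$.
If we allow all vertices of the relevant level as roots, then $\bar\varphi$ sums to $O(n^{-2})$ by symmetry.
As a function of the root, it is constant on the spheres around~$z$ for which $J$ consists of the two coordinates of~$\pi$.
So (F1) gives $\sum_{F}\bar\varphi(F)=O(\delta/n^2)$.
By~($*$) we have $\sum T_s\psi^P_\pi=O_\rho(\delta/n^2)$, and (B2) proves the claim.

\medskip
Our \textbf{last step} embeds the spare stations and the bridges.
We map the spare stations of each type into the unused supply by a uniformly random injection.
This uses up all copies of tiles.
The end vertices of all bridges are now fixed, and we call them \emph{pins}.

The dots inside bridges will lie in~$R_5$, and the links will alternate between the colors $R_3$ and~$R_4$.
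These three colors are still untouched.
For every link type and both colors, we fix a distribution from Lemma~\ref{lem:link} between the corresponding levels of~$R_5$, applied with $U=\emptyset$ and thus independent of the fourth step.
The \emph{free chain} from a pin~$x$ chooses the first link uniformly among those of the right color that lead from $x$ to~$R_5$, and then follows these distributions along the bridge.
By (A1) and~(ii), each of its links has, given its start, at most $O_\rho(1)$ times the ideal distribution.
Let $\nu_x(v)$ be the expected number of visits to $v\neq x$ up to the middle of the bridge, and write $\nu_x=\nu_x'+\nu_x''$, where $\nu_x'$ accounts for the first link.
Then $\nu_x'$ satisfies~\eqref{eq:probe} up to a factor~$O_\rho(1)$, and $\nu''_x=O_*(\ell n^{-K})$.

We may assume that the pins have density at most~$n^{-20}$ in all spheres of radius between 100 and~$10K$, and that $\sum_x\nu_x''\leq n^{-20}$ everywhere.
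To see this, recall that each pin was chosen nearly uniformly from a set that satisfies~(L1).
For such a pin, the end of the first link has at most $O_\rho(1)$ times the uniform distribution.
By~(i) this bound persists for all later dots, and by~(ii) every later vertex of weight~$k$ takes a given value with probability $O_\rho(1/N_k)$.
So by~(G3), both quantities have expected sum $O_*(n^{-25})$.
For the ends of windows we conclude with the first bound in~(T3).
For the spare stations the same bound holds with $e\mu$ in place of~$\mu$, by expanding the exponential moment, as a random injection into an $N$-set takes $r$ prescribed values with probability at most~$(e/N)^r$.

The pins form an $O(\delta)$-sparse set, so $\sum_x\nu_x'=O_\rho(\delta)$ everywhere by~(F1).
By~(F2) and the density of the pins, this function has mean $O_\rho(n^{-20})$ under~$T_s$, and also at any vertex of a free chain after its first link.
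It follows that
\begin{equation}
\label{eq:load}
\sum\nolimits_{x'}\sum\nolimits_v\nu_x(v)\nu_{x'}(v)=O_\rho(\delta)\ \text{ for every pin~$x$},\qquad T_s\sum\nolimits_x\nu_x=O_\rho(n^{-20}).
\end{equation}

For a bridge with pins $x$ and~$x'$, choose its first and last link independently as in the free chains, and fill in the other links by the Markov chain conditioned on its two ends.
By~(iv), after $\ell/5$ links the chain is uniform on its level of~$R_5$ up to a factor $1\pm2^n\exp(-\Omega(n^2))$, wherever it starts.
So up to factors $1+o(1)$, the first three quarters of the bridge follow the free chain from~$x$, the last three quarters follow the one from~$x'$, and the first and last quarter are independent.
As before, both stretches of three quarters are spaced with probability $1-o(1)$.
The first and last quarter meet with probability $O(\sum_v\nu_x(v)\nu_{x'}(v))=o(1)$.

We embed the bridges one by one, conditioned on both stretches being spaced, on being a path, and on avoiding the set~$U'$ of inner vertices of earlier bridges.
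As long as every~$\nu_x$ gives mass at most~$1/10$ to~$U'$, this condition has probability at least~$1/2$.
Each bridge adds $O_\rho(1/n)$ to this mass, by \eqref{eq:probe} and spacing, and the expected sum is $O_\rho(\delta)$ by~\eqref{eq:load}.
So by~(T3) the mass is unlikely to reach~$1/10$, and all bridges get embedded.
In the same way, \eqref{eq:load} and~(T3) give $T_s\1_{U'}\leq n^{-4}$.

Finally, add $U'$ and the spare dots to~$U$.
Then $U$ is the image of all vertices of~$\Gamma$ outside of tiles, so $|U\cap V_k|=b_k$, and by~(B1) the function~$\1_U$ is $(\rho,s)$-balanced on every level.
By~(A3), the strands can be routed as disjoint paths in $A\setminus U$.
This turns the copies of the tiles into disjoint paths that avoid~$U$, and together with the links and dots they form a path or cycle with weight sequence~$w$.
\qed

\section*{Acknowledgements}

Several ideas are borrowed from earlier work.
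The absorption method was systematized by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and assembling an absorber along a robust template of bounded degree is due to Montgomery~\cite{Mon}.
Routing networks appear in Hamiltonicity proofs such as~\cite{Muy}.
Random walks guided by fractional perfect matchings were used by Cuckler and Kahn~\cite{CK}, and correcting a nearly uniform weighting by local shifts is familiar from fractional decompositions~\cite{BKL}.

\begin{thebibliography}{GMM23}
\bibitem[Fre73]{F73}
D.~Freedman.
\newblock Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product.
\newblock {\em Ann. Probab.}, 1:910--925, 1973.
\end{thebibliography}

\end{document}
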